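\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\frM}{\mathfrak{M}}
\DeclareMathOperator{\rk}{rk}
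\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}

\title{Isomorphisms between moduli spaces of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the moduli spaces of $\tau$-stable pairs of rank $n\geq 2$ and fixed determinant on a smooth complex projective curve $X$ of genus $g\geq 2$, other than those which are projective spaces. Mu\~noz proved, outside a list of exceptions, that their third cohomology group is isomorphic to $H^1(X)$ as a polarised Hodge structure, so that they determine $X$. We remove all the exceptions. We then prove that every isomorphism between two of these moduli spaces is induced by a unique isomorphism of the curves. Thus the moduli space determines the curve, the rank, the determinant and the stability condition, and its automorphism group is the stabiliser of the determinant in $\Aut(X)$. This holds for every genus $g\geq 2$, every rank and degree, and both critical and non-critical $\tau$. The case of non-fixed determinant is also treated.
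\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth connected complex projective curve of genus $g\geq 2$, $n\geq 2$ is an integer, and $L_0$ is a line bundle of degree $d$ on $X$. By a pair $(E,\phi)$ we mean a vector bundle with a non-zero section. Stability of pairs involves a real parameter $\tau$. We write $\frM_X(\tau;n,L_0)$ for the (reduced) projective moduli space of $\tau$-polystable pairs of rank $n$ and determinant $L_0$, and $\frM^s_X(\tau;n,L_0)$ for the smooth open subset of $\tau$-stable pairs. Put
$$
\tau_m=\frac dn,\qquad \tau_M=\frac d{n-1},\qquad
\tau_L=\begin{cases}\tau_M-1,& n=2,\\ \tau_M,& n\geq 3,\end{cases}
\qquad I=(\tau_m,\tau_L).
$$
Stable pairs exist only for $\tau\in(\tau_m,\tau_M)$, and the values in this interval which lie outside $I$ give projective spaces \cite{Th}. So $I$ is the whole range in which the Torelli problem is of interest. It is non-empty when $d\geq 3$ for $n=2$, and when $d\geq 1$ for $n\geq 3$.

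The \emph{critical values} are the rational numbers in $I$ with denominator at most $n-1$. They divide $I$ into open \emph{chambers}. We write $\tau\sim\tau'$ if $\tau$ and $\tau'$ are equal or lie in the same chamber. Cohomology has integer coefficients.

\begin{theorem}\label{thm:H3}
Let $\tau\in I$ and $N=\frM^s_X(\tau;n,L_0)$.
\begin{enumerate}
\item $H^3(N)$ is a pure Hodge structure, and the second Chern class of the universal bundle induces an isomorphism $H^1(X)(-1)\cong H^3(N)$.
\item $H^3(N)$ has a natural principal polarisation, which corresponds to that of $H^1(X)$. It is preserved by all isomorphisms between such moduli spaces.
\end{enumerate}
\end{theorem}

The polarisation is defined in Section \ref{sec:pol}. Mu\~noz \cite[Theorem 1.1]{Mu} obtained a polarised isomorphism between $H^3(N)$ and $H^1(X)$ except in the following cases: $(n,g)=(3,2)$ with $d=2,4,6$; $(n,g,d)=(2,2,5),(2,3,5),(2,2,6)$ with $\tau=d-2$; and $(n,g,d)=(3,2,5)$ with $\tau=2$. He deduced from the classical Torelli theorem that, outside these cases, the moduli space determines $X$. Theorem \ref{thm:H3} shows that no exception is needed.

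The Hodge structure does not see $n$, $L_0$ or $\tau$. Our main result recovers these too, and describes all the isomorphisms. An isomorphism $f:X\to X'$ transports pairs from $X$ to $X'$; we denote the induced maps of moduli spaces by $F_f$.

\begin{theorem}\label{thm:main}
Let $(X,n,L_0,\tau)$ and $(X',n',L_0',\tau')$ be as above, with $\tau\in I$ and $\tau'\in I'$. Let $F$ be an isomorphism
$$
\frM_X(\tau;n,L_0)\to\frM_{X'}(\tau';n',L_0')\quad\text{or}\quad
\frM^s_X(\tau;n,L_0)\to\frM^s_{X'}(\tau';n',L_0').
$$
Then $n=n'$, $d=d'$, $\tau\sim\tau'$, and $F=F_f$ for a unique isomorphism $f:X\to X'$, which satisfies $f^*L_0'\cong L_0$.
\end{theorem}

Conversely, it is clear that such data give an isomorphism.

\begin{corollary}\label{cor:aut}
For every $\tau\in I$, both $\frM_X(\tau;n,L_0)$ and $\frM^s_X(\tau;n,L_0)$ have automorphism group $\{f\in\Aut(X)\ ;\ f^*L_0\cong L_0\}$.
\end{corollary}

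The proof also applies to \emph{pseudo-isomorphisms}, that is, isomorphisms between open subsets whose complements have codimension at least two.

\begin{theorem}\label{thm:pseudo}
Let $F:\frM^s_X(\tau;n,L_0)\dashrightarrow\frM^s_{X'}(\tau';n',L_0')$ be a pseudo-isomorphism, with $\tau\in I$, $\tau'\in I'$. Then $(n,g,d)=(n',g',d')$. If $d>n(g-1)$, then $F=F_f$ for a unique isomorphism $f:X\to X'$, and $f^*L_0'\cong L_0$.
\end{theorem}

The last assertion fails for $d=n(g-1)$ (Remark \ref{rem:serre}). We do not classify pseudo-isomorphisms for $d\leq n(g-1)$.

For moduli spaces of bundles, the analogue of Theorem \ref{thm:main} in genus $g\geq 3$ is due to Kouvidakis and Pantev \cite{KP}; see also \cite{HR,BGM}. We use neither these results nor the classical Torelli theorem. In rank two we rely on Thaddeus' description of the moduli spaces \cite{Th}. In large degree the moduli space of the first chamber is generically a projectivised Picard bundle, and Torelli-type results for Picard bundles are in \cite{BBN}. The Brauer group of the moduli spaces of pairs, which is related to the torsion of $H^3$, is computed in \cite{BLM}.

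\medskip

The proofs run as follows. All the spaces $\frM^s_X(\tau;n,L_0)$ are open in one smooth stack, with complements of codimension at least two. This reduces the computation of $H^3$ to the last chamber, as in \cite{Mu}, and no induction on the rank is needed.

The Picard group has rank two. One boundary ray of the effective cone comes from the map $(E,\phi)\mapsto Q=E/\phi(\cO)$, and we must show that $F$ preserves it. In small degree we have no description of the other ray. Instead we construct stable pairs which lie in the base locus of every divisor on the far side of the anticanonical ray. It follows that $F$ maps the projective spaces $\PP H^1(Q^*)$ linearly to one another. Finally, we recover the scroll $\PP(Q^*)\to\PP H^1(Q^*)$ from a family of rational curves. These are lifts of the Hecke curves of Narasimhan and Ramanan \cite{NR}, and we classify them by the method of Sun \cite{Sun}.

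\medskip

Lastly, let $\frM_X(\tau;n,d)$ and $\frM^s_X(\tau;n,d)$ be the moduli spaces in which only the degree is fixed.

\begin{corollary}\label{cor:nonfixed}
Let $\tau\in I$, $\tau'\in I'$, and let $F$ be an isomorphism $\frM_X(\tau;n,d)\to\frM_{X'}(\tau';n',d')$ or $\frM^s_X(\tau;n,d)\to\frM^s_{X'}(\tau';n',d')$. Then $n=n'$, $d=d'$, $\tau\sim\tau'$, and $F=F_f$ for a unique isomorphism $f:X\to X'$. In particular these varieties have automorphism group $\Aut(X)$.
\end{corollary}

\section{The stack of pairs}\label{sec:stack}

We put $r=n-1$ and $\chi=d-n(g-1)$. For a pair $(E,\phi)$, let $Q=E/\phi(\cO)$, a sheaf of rank $r$ and determinant $L_0$. The pair is \emph{$\tau$-stable} if
\begin{itemize}
\item $\mu(G)<\tau$ for every non-zero subbundle $G\subset E$, and
\item $\mu(P)>\tau$ for every non-zero locally free quotient $P$ of $Q$.
\end{itemize}
Weak inequalities define semistability. A strictly polystable pair has the form $(E'\oplus G,\phi)$, where $(E',\phi)$ is $\tau$-stable and $G\neq0$ is polystable of slope $\tau$. The moduli spaces are constructed in \cite{BD,Th,BGP,Sch}. The stack of $\tau$-semistable pairs maps onto $\frM_X(\tau;n,L_0)$, and
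$$
N_\tau=\frM^s_X(\tau;n,L_0)
$$
is a fine moduli space, projective if $\tau$ is not critical. If $\tau$ is critical and $t$ lies in an adjacent chamber, then $N_\tau\subset N_t$, and the pairs in $N_t$ are $\tau$-semistable. The definition also gives the following.
\begin{enumerate}
\item[(S1)] For $\tau$ slightly above $\tau_m$, stable pairs have $E$ semistable, and all pairs with $E$ stable are stable.
\item[(S2)] For $n\geq 3$ and $\tau$ in the last chamber, a pair is stable if and only if $Q$ is a semistable bundle and $E\to Q$ does not split over any non-zero subbundle of $Q$ of slope $\tau_M$.
\item[(S3)] If $E$ and $Q$ are semistable bundles, the pair is $\tau$-stable for all $\tau\in I$.
\end{enumerate}
For (S2), note that a stable subbundle of $E$ of slope at least $\tau_M>0$ maps non-trivially, hence injectively, to the semistable bundle $Q$.

For $n=2$ and $\tau$ in the last chamber we use \cite[Section 3]{Th}: $N_\tau$ is the blow-up of $\PP H^1(L_0^{-1})$ along $X$, embedded by $|K_X\ox L_0|$. The exceptional fibre over $x$ is the space $\PP H^1(L_0^{-1}(2x))$ of extensions of $L_0(-x)$ by $\cO(x)$, and consists of the pairs with $\phi(x)=0$.

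Let $\cB(k,L)\subset\cC(k,L)$ be the stacks of bundles and of coherent sheaves of rank $k\geq1$ and determinant $L$, defined as fibres of the determinant map to the Jacobian. They are smooth of dimension $k^2(g-1)-g$, and $\cB(k,L)$ is irreducible. The moduli space $M_X(k,L)$ of semistable bundles is normal and projective of dimension $(k^2-1)(g-1)$.

When sheaves $A,B$ on $X$ vary in families, the extensions of $B$ by $A$ form a vector bundle stack with fibres $[\Ext^1(B,A)/\Hom(B,A)]$. It is smooth of relative dimension $-\chi(B,A)$, with irreducible fibres, and has the same cohomology as its base. The stack $\cP=\cP(n,L_0)$ of all pairs is open in the stack of extensions of $Q\in\cC(r,L_0)$ by $\cO$. So, for any degree $d$, it is smooth of dimension
\begin{equation}\label{eq:dim}
-\chi(Q,E)-g=n(n-1)(g-1)+d-g=(n^2-1)(g-1)+\chi-1 .
\end{equation}
The open substack $\cP^\circ$ where $\phi$ has no zeros is a vector bundle stack over $\cB(r,L_0)$. Each $N_\tau$ is open in $\cP$. We denote the universal objects by $\cE$, $\Phi$, $\cQ$.

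Fix $x_0\in X$. For a family $\cF$ on $X\times S$ and $t\in\RR$, we define, in additive notation,
$$
\Lambda(\cF)=(\det\cF)|_{\{x_0\}\times S},\qquad
H_t(\cF)=-\det Rp_{S*}\cF+(t+1-g)\Lambda(\cF).
$$
These are additive in exact sequences. By Grothendieck--Riemann--Roch, $c_1(H_0(\cF))=-p_{S*}\ch_2(\cF)$. For $S=\PP^1$,
\begin{equation}\label{eq:deg}
\deg H_t(G\boxtimes\cO(j))=j\,(t\rk G-\deg G).
\end{equation}
For a family of semistable bundles of slope $\mu$ and fixed determinant, a positive multiple of $H_\mu(\cF)$ is the pull-back of the ample theta bundle of the moduli space \cite{DN}. On $\cP$ we write $\Lambda=\Lambda(\cE)=\Lambda(\cQ)$ and $H_t=H_t(\cE)=H_t(\cQ)=H_0+t\Lambda$.

\section{Codimension of the unstable loci}\label{sec:codim}

For $1\leq a,b\leq r$, let $\cA(a,e)\subset\cP$ be the locus where $E$ has a subbundle $G$ of rank $a$ and degree $e$ with $\phi\notin H^0(G)$. Let $\cD(b,\ell)$ be the locus where $Q$ has a locally free quotient of rank $b$ and degree $\ell$. The first is the image of the stack $\widetilde\cA(a,e)$ of triples $(E,\phi,G)$.

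\begin{lemma}\label{lem:codim}
The stack $\cP$ is irreducible, $\widetilde\cA(a,e)$ is irreducible or empty, and
\begin{align*}
\codim\cD(b,\ell)&\geq b(r-b)(g-1)+bd-r\ell,\\
\codim\cA(a,e)&\geq a(n-a)(g-1)+ne-ad.
\end{align*}
\end{lemma}

\begin{proof}
The sequences $0\to Q'\to Q\to P\to0$ of the given type, with $\det Q=L_0$, form a stack of dimension
$$
-\chi(Q',Q')-\chi(P,P)-g-\chi(P,Q')=\dim\cC(r,L_0)+\chi(Q',P).
$$
Since $\cP\to\cC(r,L_0)$ is smooth, $\codim\cD(b,\ell)\geq-\chi(Q',P)$, which is the first bound. Taking $b=r$ and $\ell<d$ shows that $\cP^\circ$ is dense, so $\cP$ is irreducible. Hence the stack of pairs of given rank and degree, with varying determinant, is irreducible too; in rank one it is a symmetric product of $X$.

A point of $\widetilde\cA(a,e)$ consists of a pair $(E'',\phi'')$ of rank $n-a$ and degree $d-e$, with cokernel $Q''$, a bundle $G\in\cB(a,L_0\ox\det(E'')^{-1})$, and an extension $Q$ of $Q''$ by $G$. Indeed $E''=E/G$ and $E=Q\times_{Q''}E''$. So $\widetilde\cA(a,e)$ is empty or irreducible of dimension
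$$
-\chi(Q'',E'')-\chi(G,G)-g-\chi(Q'',G)=\dim\cP+\chi(G,E'').
$$
This gives the second bound.
\end{proof}

\begin{corollary}\label{cor:codim}
Let $d>0$ and $\tau\in(\tau_m,\tau_M)$.
\begin{enumerate}
\item $N_\tau\neq\emptyset$. In particular $E$ is semistable for a general pair.
\item If $\tau\in I$, then $\codim(\cP-N_\tau)\geq2$.
\item If $n\geq3$ and $\tau$ is in the last chamber, then $\codim(\cP^\circ-N_\tau)\geq3$, unless $(n,g)=(3,2)$ and $d$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mu(G)\geq\tau$ and $\phi\in H^0(G)$, then $E/G$ is a quotient of $Q$ of slope less than $\tau$. So $\cP-N_\tau$ is the union of the $\cA(a,e)$ with $e/a\geq\tau$ and the $\cD(b,\ell)$ with $\ell/b\leq\tau$. For these, $ne-ad\geq1$ and $bd-r\ell\geq1$. The codimension of $\cA(a,e)$ is thus at least $r(g-1)+1$. That of $\cD(b,\ell)$ is at least $(r-1)(g-1)+1$ if $b<r$, and at least $r(d-\ell)$ if $b=r$. For $r=1$ and $\tau\in I$ we have $\ell\leq d-2$. This proves (1) and (2). In (3) the case $b=r$ does not occur, and the bound for $b<r$ equals $2$ only if $r=g=2$ and $d-2\ell=1$.
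\end{proof}

By (2), line bundles on $N_\tau$ and their sections extend uniquely to $\cP$, for $\tau\in I$. We use this to identify the Picard groups of all the $N_\tau$ with $\Pic\cP$.

\section{Cohomology in low degrees}\label{sec:coh}

For any space or stack $S$ carrying a family $\cF$ of bundles on $X$, define
$$
\psi:H^1(X)\to H^3(S),\qquad \psi(\alpha)=p_{S*}\big(p_X^*\alpha\cup c_2(\cF)\big).
$$
For a smooth variety $S$ this is a morphism of mixed Hodge structures of type $(1,1)$. We say that $S$ has property $(*)$ if $H^1(S)=0$, the classes $H_0(\cF),\Lambda(\cF)$ form a basis of $H^2(S)$, and $\psi$ is bijective.

The first lemma refines \cite[Lemma 5.1]{Mu}. By $W_3H^3$ we mean the integral classes whose rational image has weight at most $3$.

\begin{lemma}\label{lem:gysin}
Let $Y$ be smooth and projective, $Z\subset Y$ closed of codimension at least $2$, and $U=Y-Z$. Then $H^i(Y)\cong H^i(U)$ for $i\leq2$, and $H^3(Y)\cong W_3H^3(U)$. If $Z$ has at most one component of codimension $2$, then $H^3(Y)\cong H^3(U)$.
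\end{lemma}

\begin{proof}
Cohomology with supports in $Z$ vanishes below degree $4$, and there is an exact sequence
$$
0\to H^3(Y)\to H^3(U)\to\bigoplus\ZZ(-2)\,[Z_i]\to H^4(Y),
$$
where the $Z_i$ are the components of codimension $2$. The direct sum is free of weight $4$. Each class $[Z_i]$ has infinite order in $H^4(Y)$, since it has positive degree.
\end{proof}

\begin{lemma}\label{lem:bun}
For $r\geq2$, the stack $\cB=\cB(r,L_0)$ has property $(*)$.
\end{lemma}

\begin{proof}
This follows from the work of Atiyah and Bott \cite[Sections 2 and 9]{AB}; we indicate how. The stack of bundles of rank $r$ and degree $d$ has the homotopy type of a component of $\Map(X,BU(r))$. The determinant map to the Jacobian is a fibration inducing an isomorphism on $\pi_1$, so $\cB$ has the homotopy type of the universal cover. Since $BU(r)\to BU$ is $5$-connected, the map
$$
\pi_i(\cB)\to\pi_i\Map(X,BU)=K^{-i}(X)
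$$
is bijective for $i=2$ and onto for $i=3$. In the latter case its kernel is finite, because the odd homotopy groups of $BU(r)$ are finite.

The classes $\Lambda$ and $-H_0$ evaluate on $K^0(X)=\ZZ^2$ as rank and degree, which proves the assertion on $H^2$. As $H_2(\cB)$ is free, $H^3(\cB)=\Hom(H_3(\cB),\ZZ)$. By the Hurewicz theorem this injects into $\Hom(\pi_3(\cB),\ZZ)=\Hom(K^{-1}(X),\ZZ)$. The composite of $\psi$ with this injection is bijective, since $K^{-1}(X)=H^1(X)$ and $c_2:\widetilde K(S^4)\to H^4(S^4)$ is bijective. So $\psi$ is bijective.
\end{proof}

\begin{proposition}\label{prop:coh}
For every $\tau\in I$, $N_\tau$ has property $(*)$. Moreover $\Pic\cP=\ZZ H_0\oplus\ZZ\Lambda$.
\end{proposition}

\begin{proof}
Let $Y$ be the moduli space of the last chamber. Suppose $n\geq3$. On $\cP^\circ$ we have $c_2(\cE)=c_2(\cQ)$, so $\cP^\circ$ has property $(*)$ by Lemma \ref{lem:bun}. Corollary \ref{cor:codim} transfers this to $Y$, except for the assertion on $H^3$ when $(n,g)=(3,2)$ and $d$ is odd. In that case $Y$ is, by (S2), the projectivisation of a vector bundle over $M_X(2,L_0)$, and $\cQ$ is the pull-back of a universal bundle, twisted by a line bundle from $Y$. The twist does not change $\psi$, and $\psi$ is bijective for $M_X(2,L_0)$ by Mumford and Newstead \cite{MN}.

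Suppose $n=2$. Let $j:\Delta\to Y$ be the exceptional divisor and $\rho:\Delta\to X$ its projection. The blow-up formula gives $H^1(Y)=0$ and $\Pic Y=H^2(Y)\cong\ZZ^2$, and shows that $j_*\rho^*:H^1(X)\to H^3(Y)$ is bijective. The zero scheme of $\Phi$ in $X\times Y$ is smooth, being open in the family of stacks $\cP(2,L_0(-2x))$, $x\in X$. So it is the graph of $\rho$, and $\psi=j_*\rho^*$. The families of pairs $\cO\oplus(L_0\boxtimes\cO(1))$ and $\cO(x)\oplus(L_0(-x)\boxtimes\cO(1))$ over $\PP^1$ define a degree map $\Pic\cP\to\ZZ^2$. It sends $H_0,\Lambda$ to the basis $(-d,1-d)$, $(1,1)$. Hence $H_0,\Lambda$ is a basis, and $Y$ has property $(*)$.

For any other non-critical $\tau$, apply Lemma \ref{lem:gysin} to the open subset $Y\cap N_\tau$ of both $Y$ and $N_\tau$.

Let $\tau$ be critical, and take $t$ in the chamber just above it. Then $N_t-N_\tau$ is the union of the sets $N_t\cap\cA(a,e)$ with $e/a=\tau$. By Lemma \ref{lem:codim} it has codimension at least $3$ if $n\geq3$, and it has at most one component if $n=2$. Lemma \ref{lem:gysin} gives $H^i(N_t)\cong H^i(N_\tau)$ for $i\leq3$.

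Finally, $\Pic\cP=\Pic Y$ injects into $H^2(Y)$ because $H^1(Y)=0$.
\end{proof}

This proves Theorem \ref{thm:H3}(1).

\section{The polarisation}\label{sec:pol}

We use the monodromy argument of \cite[Section 8]{AS} and \cite[Section 6]{Mu}, but only for the smooth projective moduli spaces. No estimate for the singular locus is then required.

\begin{proposition}\label{prop:pol}
Let $t\in I$ be non-critical, $k=\dim N_t$, and $A$ an ample line bundle on $N_t$. There is an integer $c>0$ such that
$$
-\int_{N_t}\psi(\alpha)\cup\psi(\beta)\cup A^{k-3}=c\int_X\alpha\cup\beta
\qquad\text{for all }\alpha,\beta\in H^1(X).
$$
\end{proposition}

\begin{proof}
Let $B$ be the $(d+2g)$-fold fibre product of the universal curve over the moduli space of genus $g$ curves with level $3$ structure. The family of curves over $B$ has sections $x_1,\dots,x_{d+g},y_1,\dots,y_g$. With the line bundle $\cO(\sum x_i-\sum y_j)$, it contains $(X,L_0)$. Its monodromy group has finite index in $\mathrm{Sp}(2g,\ZZ)$, so it acts irreducibly on $H^1(X,\CC)$.

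The relative moduli space of $t$-stable pairs is proper over $B$, and it is smooth over $B$ by the description in Section \ref{sec:stack}. It carries a universal pair, so $\psi$, $H_0$ and $\Lambda$ are defined over all of $B$, and hence so is $A$. The left hand side is therefore invariant under monodromy. By Schur's lemma it is a multiple $c$ of the cup product, and $c\in\ZZ$ by unimodularity. Since $H^1(N_t)=0$, all of $H^3(N_t)$ is primitive, and the Hodge--Riemann relations give $c>0$.
\end{proof}

For $\tau\in I$, choose a non-critical $t$ with $N_\tau\subset N_t$ and an ample class $A$ on $N_t$. We polarise $H^3(N_\tau)=H^3(N_t)$ by the Hodge--Riemann form of $A$, divided by the largest possible integer. By Proposition \ref{prop:pol} the result is independent of $t$ and $A$, and corresponds under $\psi$ to the principal polarisation of $H^1(X)$. It is preserved by the maps $F_f$. So Theorem \ref{thm:H3}(2) will follow from Theorem \ref{thm:main}, whose proof does not use this section.

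\section{Some special pairs}\label{sec:special}

First we check that stability really changes at each critical value.

\begin{lemma}\label{lem:walls}
Let $c\in I$ be critical.
\begin{enumerate}
\item There is a strictly $c$-polystable pair.
\item There is a pair which is $\tau$-stable, for $\tau\in I$, exactly when $\tau>c$.
\item $N_c$ is dense in $\frM_X(c;n,L_0)$ and is its smooth locus.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=e/a$ with $1\leq a\leq r$. Then $d-e>0$ and
$$
(n-a-1)c<d-e<(n-a)c .
$$

(1) There is a $c$-stable pair $(E',\phi)$ of rank $n-a$ and degree $d-e$. This is clear in rank one, and otherwise follows from Corollary \ref{cor:codim}(1). Add a stable bundle of rank $a$ and determinant $L_0\ox\det(E')^{-1}$.

(2) There is a semistable bundle $Q$ of rank $r$ and degree $d$ with a subbundle $G_1$ of rank $a$ and degree $\lfloor ad/r\rfloor\geq e$. If $r\mid ad$, take a direct sum, or $G_1=Q$ if $a=r$. Otherwise $s=ad-r\lfloor ad/r\rfloor$ satisfies $0<s\leq r-1\leq a(r-a)(g-1)$. Under this condition a stable bundle with such a subbundle exists by \cite[Theorem 0.1]{RT}. After a twist of degree zero we have $\det Q=L_0$.

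Choose $G\subset G_1$ of degree $e$ with $G_1/G\cong\cO_D$, $D$ reduced. Then $Q/G\cong\cO_D\oplus Q/G_1$ is the cokernel of a section of $\cO(D)\oplus Q/G_1$. This gives a point of $\widetilde\cA(a,e)$ at which $Q$ is a semistable bundle. By the description of $\widetilde\cA(a,e)$ in Lemma \ref{lem:codim} and by Corollary \ref{cor:codim}(1), at a general point $Q$, $G$ and $E/G$ are all semistable. The maximal slope of a subbundle of $E$ is then $c$, and (2) follows.

(3) Density follows from the irreducibility of $\cP$. The line bundle $\Lambda|_{N_c}$ extends to the smooth locus $U$. The pull-back of the extension to the preimage of $U$ in $\cP$ equals $\Lambda$, by Corollary \ref{cor:codim}(2). If a strictly polystable point $(E'\oplus G,\phi)$ belonged to $U$, then $\Lambda$ would have degree zero on the family $E'\oplus(G\boxtimes\cO(1))$, which maps to that point. But this degree is $\rk G>0$.
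\end{proof}

The next result is what allows us to treat small degrees. With varying determinant, bundles with several sections are studied in \cite{BGN}; here we need every determinant.

\begin{proposition}\label{prop:witness}
Suppose $I\neq\emptyset$. There is a pair in $\cP$ for which $E$ and $Q$ are semistable bundles and
\begin{enumerate}
\item $h^0(E)\geq2$, if $n\geq3$ or $d\geq g$;
\item $(E,\phi)\in\cA(1,\lfloor d/2\rfloor)$, if $n=2$ and $d<g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\geq3$. Consider the smooth irreducible stack of extensions
$$
0\to\cO^2\to E\xrightarrow{\ q\ }R\to0,
$$
with $R$ a semistable bundle of rank $n-2$ and determinant $L_0$. Take a general member, and let $\phi$ be the first section. Then $Q$, with the image of the second section, is a general point of $\cP(r,L_0)$. So $Q$ is a semistable bundle by Corollary \ref{cor:codim}(1).

Suppose that $E$ is not semistable. Let $G$ be its maximal destabilising subbundle, and put $P=E/G$, $a=\rk G$, $b=\rk P$ and $G_0=G\cap\cO^2$. Since $\mu(P)<\mu(E)<\mu(Q)$, the bundle $P$ is not a quotient of $Q$. So $\phi\notin H^0(G)$ and $\rk G_0\leq1$. Since $\mu(G)>0$, we have $q|_G\neq0$.

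As the extension is general, $G$ extends to each of its first order deformations with fixed determinant. For $\xi\in\Ext^1(R,E)$, both sections extend to the deformation $q^*\xi$ of $E$. Hence the natural map $\Ext^1(R,E)\to\Ext^1(G,P)$ vanishes on the kernel of $\mathrm{tr}\circ q^*:\Ext^1(R,E)\to H^1(\cO)$. By Serre duality this means that, for each $\theta:P\to G\ox K_X$, the composite
$$
E\to P\xrightarrow{\ \theta\ }G\ox K_X\to R\ox K_X
$$
equals $q\ox\omega$ for some $\omega\in H^0(K_X)$. Restricting to $G$ gives $\omega=0$. Thus $\theta$ takes values in $G_0\ox K_X$, and by Riemann--Roch
$$
h^0(P^*\ox G_0\ox K_X)=h^0(P^*\ox G\ox K_X)>ab(g-1).
$$
Therefore $G_0$ has rank one and $a\geq2$. As $G_0$ embeds in $\cO$, we get
$$
h^0(P^*\ox K_X)>2b(g-1)\geq bg .
$$
On the other hand, all quotients of $E$ have non-negative degree, so the Harder--Narasimhan slopes of $P^*\ox K_X$ are at most $2g-2$. Clifford's theorem \cite[Theorem 2.1]{BGN} states that $h^0(V)\leq\rk V+\frac12\deg V$ for $V$ semistable with $0\leq\mu(V)\leq2g-2$. Applied to the graded pieces of non-negative slope, it gives $h^0(P^*\ox K_X)\leq bg$. This contradiction shows that $E$ is semistable.

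Now let $n=2$, so that $d\geq3$. We use secant varieties, as in \cite{LN}. For an effective divisor $D$, the subsheaf $L_0(-D)\subset L_0$ lifts to an extension $0\to\cO\to E\to L_0\to0$ exactly when the class of the extension lies in the span
$$
\langle D\rangle=\PP\ker\big(H^1(L_0^{-1})\to H^1(L_0^{-1}(D))\big)\subset\PP H^1(L_0^{-1})=\PP^{d+g-2}.
$$
For $0<j<d$, the union $\Sigma_j$ of the spans of the divisors of degree $j$ is closed, irreducible and non-degenerate, of dimension at most $2j-1$. Put $k=\lfloor(d-1)/2\rfloor$. Then $\dim\Sigma_k\leq d-2$, and classes outside $\Sigma_k$ give semistable bundles.

If $d\geq g$, take $D\in|L_0|$. Its span is a proper linear subspace of dimension $d-2$, so it is not contained in $\Sigma_k$. A point of $\langle D\rangle-\Sigma_k$ proves (1). For (2), note that $\Sigma_{k+1}\neq\Sigma_k$. Otherwise $\Sigma_k$ would be closed under joins with points of $X$, and would be the whole space. A point of $\Sigma_{k+1}-\Sigma_k$ gives a line subbundle of degree $d-k-1=\lfloor d/2\rfloor$ which does not contain $\phi$.
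\end{proof}

\section{Reconstructing the rank and the degree}\label{sec:cones}

From now on $I\neq\emptyset$. By Section \ref{sec:stack}, the class of the tangent bundle of $N_\tau$ is $Rp_*\cE-Rp_*\End\cE$, up to trivial bundles. Since $\ch_2(\End\cE)=2n\ch_2(\cE)-c_1(\cE)^2$, we have $-c_1(Rp_*\End\cE)=2nH_{\tau_m}$. Also $c_1(Rp_*\cE)=-H_{g-1}$. So the canonical class $K$ is given by
\begin{equation}\label{eq:K}
-K=2nH_{\tau_m}-H_{g-1}=(2n-1)H_{\tau_K},
\end{equation}
where
\begin{equation}\label{eq:tauK}
\tau_K=\frac{2d+1-g}{2n-1}=\tau_m+\frac{\chi}{n(2n-1)}=\tau_M-\frac{d+r(g-1)}{r(2n-1)} .
\end{equation}

The smooth projective varieties $N_t$ have a common pseudo-effective cone $\Eff\subset\Pic\cP\ox\RR=\RR^2$. It is strictly convex, and its interior consists of the big classes. We denote Iitaka dimension by $\kappa$.

\begin{proposition}\label{prop:cones}
\begin{enumerate}
\item $H_{\tau_M}$ spans a boundary ray of $\Eff$, and $\kappa(H_{\tau_M})=(r^2-1)(g-1)$.
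\item $H_{\tau_m}\in\Eff$. If $\chi\geq2$, it spans the other boundary ray, and $\kappa(H_{\tau_m})=(n^2-1)(g-1)$. If $\chi=1$, the other ray is spanned by $H_{g-1}$, and $\kappa(H_{g-1})=0$.
\item For rational non-critical $t\in I$, the class $H_t$ is ample on $N_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y$ be the moduli space of the last chamber. For $n\geq3$, (S2) gives a surjection $\pi:Y\to M_X(r,L_0)$, whose fibre over a stable $Q$ is $\PP H^1(Q^*)$, of positive dimension. The class $H_{\tau_M}$ is the pull-back of an ample class. For $n=2$, by \eqref{eq:deg}, $H_t$ has degree $d-t$ on a general line of $\PP H^1(L_0^{-1})$ and degree $d-1-t$ on a line in an exceptional fibre. So $H_{d-1}$ is the hyperplane class and $H_d$ is the exceptional divisor. In both cases (1) follows, and $H_{\tau_L}$ is nef on $Y$.

(2) Let $Y_0$ be the moduli space of the first chamber. By (S1) there is a morphism $Y_0\to M_X(n,L_0)$, and $H_{\tau_m}$ is the pull-back of an ample class. For $\chi\geq1$ the morphism is onto, and its general fibre is a projective space, of dimension $\chi-1$ by \eqref{eq:dim}. This settles the case $\chi\geq2$. If $\chi=1$, the morphism is birational. Its target is smooth, since $\gcd(n,d)=1$, and has anticanonical class pulling back to $2nH_{\tau_m}$. By \eqref{eq:K}, $H_{g-1}$ is the relative canonical divisor. So it is effective and exceptional.

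(3) It suffices to show that $H_c$ is nef on $N_t$ for both endpoints $c$ of the chamber. We have seen this for $\tau_m$ and $\tau_L$. For critical $c$, pull back an ample class of $\frM_X(c;n,L_0)$ to the stack of $c$-semistable pairs. The result is semiample and non-zero on $N_t$. It has degree zero on the family $E'\oplus(G\boxtimes\cO(1))$ attached to a strictly polystable pair, so it is a multiple of $H_c$ by \eqref{eq:deg}. The multiple is positive, since $H_c\in\Eff$.
\end{proof}

\begin{lemma}\label{lem:base}
There is $t_0\leq\tau_m$ with the following property: for all $\tau\in I$, every globally generated line bundle on $N_\tau$ lies in the cone spanned by $H_{t_0}$ and $H_{\tau_M}$. One can take $t_0=\tau_m$ if $n\geq3$, and $t_0\geq\tau_K$ if $\chi\leq0$.
\end{lemma}

\begin{proof}
Let $(E,\phi)$ be the pair of Proposition \ref{prop:witness}. It lies in $N_\tau$ by (S3). A globally generated line bundle $A$ has a section which does not vanish there, and this section extends to $\cP$. So $A$ has non-negative degree on every morphism $\PP^1\to\cP$ passing through $(E,\phi)$, whether or not its image lies in $N_\tau$. We construct two such morphisms. Let $s_0,s_1$ be coordinates on $\PP^1$.

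Multiplying the extension class of $E$ by $s_0$ gives an extension of $Q\boxtimes\cO(-1)$ by $\cO$. On this family $H_t$ has degree $d-rt=r(\tau_M-t)$.

In case (1) of the proposition, take a second section $\phi'$ and the family $(E\boxtimes\cO(1),s_0\phi+s_1\phi')$. Here $H_t$ has degree $n(t-t_0)$, with $t_0=\tau_m$. In case (2), $Q$ is an extension of $Q''$ by a line bundle $G$, in the notation of Lemma \ref{lem:codim}. Multiplying its class by $s_0$ gives a family in $\widetilde\cA(1,\lfloor d/2\rfloor)$ with subbundle $G\boxtimes\cO(1)$ and constant quotient pair. Here $H_t$ has degree $t-t_0$, with $t_0=\lfloor d/2\rfloor$.

The two inequalities say that $A$ lies in the stated cone. In case (1), $\chi\leq0$ implies $\tau_K\leq t_0$ by \eqref{eq:tauK}. In case (2) we have $\chi=d-2g+2\leq-d\leq-3$, so $\tau_K=d/2+\chi/6\leq t_0$.
\end{proof}

We mark by primes the objects attached to $(X',n',L_0')$.

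\begin{proposition}\label{prop:pic}
Let $F:N_\tau\dashrightarrow N'_{\tau'}$ be a pseudo-isomorphism, with $\tau\in I$, $\tau'\in I'$. Then $(n,g,d)=(n',g',d')$. If $\chi>0$, or if $F$ is an isomorphism, then $F^*H'_t=H_t$ for all $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gysin} and Proposition \ref{prop:coh}, the group $W_3H^3$ of the common open subset has rank $2g=2g'$. The map $T=F^*$ is an isomorphism of Picard groups preserving $K$, $\Eff$ and $\kappa$.

\emph{The rank.} Suppose $n<n'$. Equality of the dimensions \eqref{eq:dim} gives $d\geq d'+2n(g-1)$, so $\chi\geq2$. Comparing Iitaka dimensions in Proposition \ref{prop:cones}, we find that $T$ maps the ray of $H'_{\tau_M'}$ to the ray of $H_{\tau_m}$, and that $n'=n+1$. Thus $d=d'+2n(g-1)$ and $\chi=d'+n(g-1)$. The numbers $\tau_M'=d'/n$ and $\tau_m=d/n$ have the same denominator. Comparing primitive vectors therefore gives $TH'_{\tau_M'}=H_{\tau_m}$. By \eqref{eq:K} and \eqref{eq:tauK},
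$$
-K=(2n-1)H_{\tau_m}+\frac\chi n\Lambda,\qquad
-K'=(2n+1)H'_{\tau_M'}-\frac\chi n\Lambda' .
$$
Hence $T\Lambda'=\frac{2n}\chi H_{\tau_m}-\Lambda$. This class is integral, so $\chi$ divides $2n$. Since $\chi>n$, we get $\chi=2n$, that is, $d'=n(3-g)$. So $g=2$, $d'=n$ and $d=3n$.

In this case $TH_1'=H_3$ and $T\Lambda'=H_3-\Lambda$, so $TH'_t=tH_{2+1/t}$. The first chamber of $I$ is $(3,3+\frac1{n-1})$. Thus $TH'_t$ is ample on its moduli space $Y_0$ for all rational $t\in(\frac{n-1}n,1)$. For $t$ close to $1$, $H'_t$ is ample on the moduli space $Y'$ of the last chamber of $I'$. Taking Proj of the section rings, $F$ extends to an isomorphism $Y_0\cong Y'$. Then $H'_t$ is ample on $Y'$ for some $t<\frac n{n+1}=\tau'_m$. As $n'\geq3$, this contradicts Lemma \ref{lem:base}.

By symmetry $n=n'$, and then $d=d'$ by \eqref{eq:dim}.

\emph{The action on the Picard group.} Identify the two Picard groups by means of the bases $H_0,\Lambda$. Then $T\in\mathrm{GL}(2,\ZZ)$ fixes $K$. The cones $\Eff$ and $\Eff'$ both have the boundary ray spanned by $H_{\tau_M}$, and they lie on the same side of it. If $\det T=1$, then $T$ preserves this ray, hence fixes its primitive vector. Since $\tau_K\neq\tau_M$, $T$ is the identity.

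Suppose $\det T=-1$. Then $T$ sends this ray of $\Eff'$ to the other boundary ray of $\Eff$. For $\chi\geq2$, and for $\chi=1$ with $n\geq3$, the Iitaka dimensions do not match. For $\chi=1$ and $n=2$, $T$ interchanges the primitive vectors $H_{2g-1}$ and $H_{g-1}$. Its fixed line is then spanned by $H_{(3g-2)/2}$, whereas $\tau_K=g-\frac13$. This is again impossible.

There remains the case where $\chi\leq0$ and $F$ is an isomorphism. Let $w$ be the linear form with $w(H_t)=t-\tau_K$. Its kernel is spanned by $K$, so $w\circ T=-w$. Choose a rational non-critical $t\in I$ with $N'_{\tau'}\subset N'_t$. A positive multiple of $H'_t$ is globally generated on $N'_{\tau'}$, so the same holds for $TH'_t$ on $N_\tau$. Lemma \ref{lem:base} gives $w(TH'_t)\geq0$. But $w(TH'_t)=\tau_K-t<0$, because $\tau_K\leq\tau_m$. This contradiction ends the proof.
\end{proof}

\section{Reconstructing the curve and the determinant}\label{sec:hecke}

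Let $Y$ be the moduli space of the last chamber. Until Proposition \ref{prop:standard} we assume $r=n-1\geq2$. Let $\pi:Y\to M_X(r,L_0)$ be as above, with fibre $\PP_Q=\PP H^1(Q^*)$ over a stable bundle $Q$.

Let $S_Q\to X$ be the bundle of hyperplanes in the fibres of $Q$. A point $z\in S_Q$ over $x$ defines a subsheaf $Q_z\subset Q$ with quotient $\CC_x$. Call a bundle $V$ of rank $r$ \emph{generic} if
\begin{equation}\label{eq:lange}
a\,\mu(V)-\deg G\geq\frac{a(r-a)(g-1)}r
\end{equation}
for all subsheaves $G\subset V$ of rank $a$, $0<a<r$. This is an open condition, non-empty by \cite[Satz 2.2]{La}. It is invariant under twisting, so it is non-empty for each determinant.

\begin{lemma}\label{lem:general}
A general $Q\in M_X(r,L_0)$ has the following properties.
\begin{enumerate}
\item $Q$ is generic.
\item $H^0(Q_z^*)=0$ for all $z\in S_Q$.
\item For some $z$, the bundle $Q_z$ is generic and, if $g=2$ and $d=r$, it has no sections.
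\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, among stable bundles $V$ of rank $r$ and given determinant, those with a non-zero section have codimension at least $1-\chi(V)$. We have $\chi(Q^*(x))=r(2-g)-d\leq-1$. Letting $x$ vary, a general $Q$ has $H^0(Q^*(x))=0$ for all $x$. This gives (2), since $Q_z^*\subset Q^*(x)$.

For fixed $x$, the stack of inclusions $Q_z\subset Q$ is a projective bundle over both $\cB(r,L_0)$ and $\cB(r,L_0(-x))$. So for general $Q$ we may take $Q_z$ general. If $g=2$ and $d=r$, then $\chi(Q_z)=-1$. This gives (3).
\end{proof}

Fix such a $Q$. By (2), the kernel of $H^1(Q^*)\to H^1(Q_z^*)$ is a line, and we obtain a morphism
$$
\varepsilon:S_Q\to\PP_Q .
$$
By Serre duality, $\varepsilon$ is given by the complete linear system of the tautological line bundle on $S_Q$ whose direct image on $X$ is $Q\ox K_X$. Semistable bundles of positive degree are ample \cite{Ha}. So $\varepsilon$ is finite, and its image is non-degenerate.

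Let $\cR_Q$ be the reduced scheme of morphisms $u:\PP^1\to Y$ with
\begin{equation}\label{eq:class}
u(0)\in\PP_Q,\qquad \deg u^*H_t=rt-d+1\quad\text{for all }t.
\end{equation}
When $r=g=2$ and $d$ is odd, which we call the \emph{special case}, we also impose the open condition that $\pi\circ u$ be birational onto its image.

Let $W$ be the variety of pairs $(z,\iota)$, where $z\in S_Q$ lies over some $x$, and $\iota$ is a linear embedding of $\PP^1$ in the space of lines of $Q_z(x)_x$, with $\iota(0)=Q/Q_z$. The projection $W\to S_Q$ is Zariski locally trivial, with irreducible rational fibres.

\begin{proposition}\label{prop:curves}
There is a bijective morphism from a non-empty open subset of $W$ to $\cR_Q$, under which $u(0)=\varepsilon(z)$.
\end{proposition}

We need the following standard fact (compare \cite{Sun}).

\begin{lemma}\label{lem:c2}
Let $\cF$ be a torsion-free sheaf on $X\times\PP^1$, trivial on a general fibre $\{x\}\times\PP^1$ and of degree $e$ on the fibres $X\times\{s\}$. Put $V=p_{X*}\cF$. Then $c_2(\cF)=-\ch_2(\cF)\geq0$. If $c_2(\cF)=0$, then $\cF=p_X^*V$. If $c_2(\cF)=1$, then $\deg V=e-1$.
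\end{lemma}

\begin{proof}
We have $c_1(\cF)^2=0$. The map $p_X^*V\to\cF$ is injective and generically bijective, so $\deg V\leq e$. If equality holds, then $p_X^*V\to\cF^{**}$ is an isomorphism, so $\cF=p_X^*V$ and $c_2(\cF)=0$. Now use Grothendieck--Riemann--Roch, which gives
$$
-\ch_2(\cF)=e-\deg V+\operatorname{length}R^1p_{X*}\cF .
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
\emph{Step 1: construction.} Given $(z,\iota)$, let $\cG\subset p_X^*Q_z(x)$ be the preimage of the line subbundle $\iota^*\cO(-1)$ along $\{x\}\times\PP^1$. It is a family of bundles $Q_s\supset Q_z$, $s\in\PP^1$, with $Q_0=Q$. Dualising gives
$$
0\to\cG^*(-1)\to Q_z^*\boxtimes\cO(-1)\to\cO_{\{x\}\times\PP^1}\to0 .
$$
The middle term has no cohomology, so $H^1(\cG^*(-1))=\CC$. Thus, up to scalars, there is a unique non-split extension
\begin{equation}\label{eq:ext}
0\to\cO\to\cE_{z,\iota}\to\cG(1)\to0 .
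\end{equation}
Its class at $s$ is the image of a generator under the connecting map $H^0(Q_z^*/Q_s^*)\to H^1(Q_s^*)$. We have $\deg\Lambda(\cG)=0$ and $\ch_2(\cG)=-1$, so $H_t$ has degree $rt-d+1$ on this family of pairs. Let $W^\circ\subset W$ be the open set where all members of the family are stable.

\emph{Step 2: $W^\circ\neq\emptyset$.} Take $z$ as in Lemma \ref{lem:general}(3), and any $\iota$. For a subbundle $G\subset Q_s$ of rank $a$, $0<a<r$, put $G_1=G\cap Q_z$. By \eqref{eq:lange} for $Q_z$,
$$
\deg G\leq\deg G_1+1\leq\frac{ad}r-\frac{(r-a)\big(a(g-1)-1\big)}r .
$$
So $Q_s$ is semistable. Moreover $\mu(G)=d/r$ forces $g=2$, $a=1$ and $G_1=G(-x)$.

Suppose the extension splits over such a $G$, or over $G=Q_s$ (in which case put $G_1=Q_z$). Then the connecting map $H^0(G_1^*/G^*)\to H^1(G^*)$ vanishes, so $H^0(G_1^*)\neq0$. For $G=Q_s$ this contradicts Lemma \ref{lem:general}(2). Otherwise $G_1$ is a line bundle of degree $d/r-1\geq0$. Hence $G_1=\cO$ and $d=r$, contradicting the choice of $z$. By (S2), $(z,\iota)\in W^\circ$.

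\emph{Step 3: the splitting type.} Let $u$ satisfy \eqref{eq:class}, and put $\cG=((1\times u)^*\cQ)(-1)$. Then $\cG$ has degree zero on the fibres $\{x\}\times\PP^1$, and $\ch_2(\cG)=-1$. We claim that $u\in\cR_Q$ if and only if $\cG$ is trivial on the general such fibre.

Let $\cG^j\subset\cG$ be the saturated subsheaf which, on the generic fibre, is the sum of the summands of degree at least $j$. Let $a_j$ be its rank and $e_j$ its degree on $X\times\{0\}$. Put $\delta_j=a_jd/r-e_j$ and $\cF_j=(\cG^j/\cG^{j+1})(-j)$. Since $\sum j(a_j-a_{j+1})=0$, additivity of $\ch_2$ and summation by parts give Sun's formula
\begin{equation}\label{eq:sun}
1=\sum_jc_2(\cF_j)-\sum_j j(e_j-e_{j+1})=\sum_jc_2(\cF_j)+\sum_j\delta_j .
\end{equation}
As $\cG/\cG^j$ is torsion-free, $\cG^j$ restricts to a subsheaf of $Q$ on $X\times\{0\}$. So by \eqref{eq:lange} all $\delta_j\geq0$, and $\delta_j\geq(r-1)(g-1)/r\geq\frac12$ when $0<a_j<r$.

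If the general splitting type is not trivial, then $0<a_1\leq a_0<r$. By \eqref{eq:sun} and Lemma \ref{lem:c2}, this forces $r=g=2$, $\delta_0=\delta_1=\frac12$, and an exact sequence
$$
0\to A\boxtimes\cO(1)\to\cG\to B\boxtimes\cO(-1)\to0,
$$
where $A,B$ are line bundles with $\deg B=\deg A+1$. So we are in the special case. The class of this sequence lies in $H^1(B^{-1}\ox A)\ox H^0(\cO(2))$, and it vanishes nowhere on $\PP^1$ by semistability. Thus $\pi\circ u$ factors through a double cover of $\PP H^1(B^{-1}\ox A)=\PP^1$, and $u\notin\cR_Q$.

Conversely, suppose that we are in the special case and the general splitting type is trivial. The map $\pi\circ u$ is not constant, since $\deg u^*H_{\tau_M}=1$. Write it as $v\circ h$, where $h:\PP^1\to\PP^1$ has degree $k$ and $v$ is birational onto its image. As $d$ is odd, $v$ is defined by a bundle $\cU$ on $X\times\PP^1$, and $\cG$ is a twist of $(1\times h)^*\cU$. So $\cU$ has general splitting type $(j,j)$ for some $j$, and $\cG=(1\times h)^*(\cU(-j))$. Hence $k$ divides $c_2(\cG)=1$, and $u\in\cR_Q$. This proves the claim. In particular Step 1 defines a morphism $W^\circ\to\cR_Q$, with $u(0)=\varepsilon(z)$.

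\emph{Step 4: bijectivity.} Let $u\in\cR_Q$ and $V=p_{X*}\cG$. By Step 3 and Lemma \ref{lem:c2}, $\deg V=d-1$. The determinant of $p_X^*V\to\cG$ therefore vanishes on a single fibre $\{x\}\times\PP^1$, to order one. The cokernel is a line bundle on this fibre, of degree $\ch_2(\cG)=-1$. So $\cG\subset p_X^*V(x)$ is the preimage of a line subbundle $\cO(-1)\subset V(x)_x\ox\cO_{\PP^1}$.

Restriction to $s=0$ identifies $V$ with some $Q_z$, and the subbundle defines $\iota$. The point $(z,\iota)$ is uniquely determined, because $Q$ is simple. The family of pairs defined by $u$ is a non-split extension of $\cG(1)$ by $\cO$, so it is \eqref{eq:ext}.
\end{proof}

\begin{proposition}\label{prop:standard}
Let $n\geq2$, and let $F:N_\tau\dashrightarrow N'_{\tau'}$ be a pseudo-isomorphism with $F^*H'_t=H_t$ for all $t$. Then $F=F_f$ for a unique isomorphism $f:X\to X'$, and $f^*L_0'\cong L_0$.
\end{proposition}

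\begin{proof}
We have $(n,g,d)=(n',g',d')$ by Proposition \ref{prop:pic}. By Proposition \ref{prop:cones}(3), $F$ extends to an isomorphism $Y\to Y'$.

Let $n\geq3$. Since $F^*H'_{\tau_M}=H_{\tau_M}$, the map $F$ covers an isomorphism $M_X(r,L_0)\to M_{X'}(r,L_0')$. Take a general $Q$, with image $Q'$. Then $F$ induces a projective linear map $\PP_Q\to\PP_{Q'}$ and an isomorphism $\cR_Q\to\cR_{Q'}$, and these are compatible with evaluation at $0$.

By Proposition \ref{prop:curves}, $\cR_Q$ is irreducible and birational to $W$. So $\CC(\cR_Q)$ is purely transcendental over $\CC(S_Q)$, and $\CC(S_Q)$ is the algebraic closure of $\CC(\varepsilon(S_Q))$ in it. As $\varepsilon$ is finite, $S_Q$ is the normalisation of $\varepsilon(S_Q)$ in this field. Therefore $F$ induces an isomorphism
$$
\tilde f:S_Q\to S_{Q'}\qquad\text{with}\qquad\varepsilon'\circ\tilde f=F\circ\varepsilon .
$$
Since the curves have positive genus, $\tilde f$ covers an isomorphism $f:X\to X'$. It preserves the tautological line bundles $\varepsilon^*\cO(1)$, so it comes from an isomorphism $f^*(Q'\ox K_{X'})\cong Q\ox K_X$. Hence $f^*Q'\cong Q$ and $f^*L_0'\cong L_0$. By naturality of $\varepsilon$,
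$$
F_f\circ\varepsilon=\varepsilon'\circ\tilde f=F\circ\varepsilon .
$$
Two projective linear isomorphisms which agree on an irreducible non-degenerate subvariety are equal. So $F=F_f$ on $\PP_Q$. There are only finitely many isomorphisms $X\to X'$, so one of them occurs for a dense set of $Q$, and $F=F_f$.

For uniqueness, suppose that $h\in\Aut(X)$ acts trivially on $Y$. For $u\in\cR_Q$, the bundle $\cG$ is non-trivial on exactly one fibre $\{x\}\times\PP^1$, so $h(x)=x$. As $W^\circ$ dominates $X$, $h$ is the identity.

Let $n=2$. Then $F$ preserves the hyperplane class $H_{d-1}$. So it descends to a linear isomorphism $\PP H^1(L_0^{-1})\to\PP H^1((L_0')^{-1})$ matching the centres of the blow-ups. Its restriction $f:X\to X'$ satisfies $f^*(K_{X'}\ox L_0')\cong K_X\ox L_0$. The linear maps induced by $F$ and $F_f$ agree on the non-degenerate curve $X$, so $F=F_f$. Uniqueness is clear.
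\end{proof}

Theorem \ref{thm:pseudo} follows from Propositions \ref{prop:pic} and \ref{prop:standard}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:walls}(3) it is enough to consider an isomorphism $F:N_\tau\to N'_{\tau'}$. Propositions \ref{prop:pic} and \ref{prop:standard} give $n=n'$, $d=d'$, and a unique $f$ with $F=F_f$ as birational maps. It remains to prove $\tau\sim\tau'$.

The isomorphism $F_f^{-1}\circ F:N_\tau\to N_{\tau'}$ is the identity on $N_\tau\cap N_{\tau'}$. So it identifies the universal pairs outside codimension two, hence everywhere. Thus the $\tau$-stable and the $\tau'$-stable pairs are the same. Suppose $\tau<\tau'$. By Lemma \ref{lem:walls}(2) there is no critical value in $[\tau,\tau')$. Then $N_{\tau'}=N_\tau$ is projective, so $\tau'$ is not critical either, by Lemma \ref{lem:walls}(1) and (3).
\end{proof}

This also completes the proofs of Theorem \ref{thm:H3} and Corollary \ref{cor:aut}.

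\begin{remark}\label{rem:serre}
Let $n\geq3$ and $d=n(g-1)$. The pairs with $h^0(E)\geq2$ then have codimension at least two in $\cP$. Indeed, if $\phi$ and a second section generate a subsheaf of rank one, then $\phi$ has at least two zeros, and the pair lies in some $\cD(r,\ell)$ with $\ell\leq d-2$. Otherwise they give an injection $\cO^2\to E$. The stack of such injections has dimension $-\chi(E/\cO^2,E)-g=\dim\cP$, and its non-empty fibres over $\cP$ have dimension at least two.

On the complement, $h^0(E)=h^0(E^*\ox K_X)=1$. So $E\mapsto E^*\ox K_X$ defines a pseudo-isomorphism
$$
\frM^s_X(\tau;n,L_0)\dashrightarrow\frM^s_X(\tau;n,K_X^n\ox L_0^{-1}).
$$
If $X$ has no non-trivial automorphisms and $L_0^2\not\cong K_X^n$, this map is not of the form $F_f$. By Theorem \ref{thm:main} the two varieties are then not isomorphic. In particular, the inequality in Theorem \ref{thm:pseudo} cannot be weakened to $d\geq n(g-1)$.
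\end{remark}

\section{Moduli spaces with varying determinant}\label{sec:nonfixed}

\begin{proof}[Proof of Corollary \ref{cor:nonfixed}]
The moduli spaces in question are irreducible, by the proof of Lemma \ref{lem:codim}. The reduced fibres of the determinant map to $\Jac^dX$ are the moduli spaces with fixed determinant. Each is birational to a smooth projective variety with $H^1=0$, by Proposition \ref{prop:coh}. Therefore every morphism from a fibre to an abelian variety is constant. As in \cite[Section 7]{Mu}, applying this to $F$ and $F^{-1}$ shows that $F$ maps fibres isomorphically onto fibres.

Theorem \ref{thm:main} now gives $n=n'$, $d=d'$ and $\tau\sim\tau'$. It also shows that on each fibre $F$ agrees with $F_f$ for a unique $f:X\to X'$. There are finitely many such $f$, so one of them occurs over a dense subset of $\Jac^dX$. For this $f$ we have $F=F_f$ everywhere.
\end{proof}

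\end{document}
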